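# A short proof of Bridgeman's bound on volume increase under drilling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bridgeman proved that surgery on a right-angled ideal polyhedron increases the volume of the associated link complement by at most $\pi L$, where $L$ is the length of the geodesic drilled. We give a short proof that uses no deformation. It needs only the volume formula for an ideal tetrahedron and the fact that a concave function lies below its tangent lines.

## 1. The theorem

Let $P\subset\mathbb H^3$ be a *basic polyhedron*, that is, a convex ideal polyhedron whose dihedral angles are all $\pi/2$. Let $e_1,e_2$ be non-adjacent edges of a face $F$. Let $A$ and $B$ be the other faces containing $e_1$ and $e_2$, respectively. Let $g\subset F$ be the common perpendicular of $e_1$ and $e_2$, and let $\ell$ be its length.

*Surgery* pinches $e_1$ and $e_2$ together by collapsing $g$ to a new vertex $v$. This splits $F$ into two faces $F_1,F_2$, and the four faces at $v$ are $A,F_1,B,F_2$. Every other face keeps its edges. By Andreev's theorem the resulting combinatorial polyhedron is realized by a basic polyhedron $P'$. Andreev's theorem serves only to define $P'$.

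**Theorem.** *For every basic polyhedron $P$ and every surgery on it,*
$$0<\operatorname{vol}P'-\operatorname{vol}P<\frac{\pi}{2}\,\ell .$$

To state this for manifolds, colour the faces of $P$ like a checkerboard. Double $P$ along the black faces, and double the result along its boundary. This gives Bridgeman's hyperbolic link complement $L_P$, made of four copies of $P$. The four copies of $g$ are identified in pairs across $F$, and form a closed geodesic of length $L=2\ell$. Since $P\setminus g$ is homeomorphic to $P'$, respecting faces, drilling this geodesic gives $L_{P'}$. Multiplying the Theorem by four gives
$$0<\operatorname{vol}L_{P'}-\operatorname{vol}L_P<\pi L .$$

### Previous results

The upper bound, with $\le$ in place of $<$, is the main theorem of Bridgeman [5, Theorem 3 of the arXiv version]. I know of no proof other than his, which has four parts.

1. He bends $P$ along $g$, constructing compact approximations to the bent polyhedra by the Hodgson–Rivin characterization [9].
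2. He shows that the length of $g$ is monotone in the bending angle, by a refinement of Cauchy's rigidity argument.
3. He integrates the Schläfli formula.
4. He passes to the ideal limit.

That drilling increases volume is due to Gromov and Thurston [13, Chapter 6].

For drilling in general manifolds, Neumann and Zagier [11] found the asymptotic increase $\pi L/2$ for the cores of long Dehn fillings. Hodgson and Kerckhoff [8] gave uniform estimates for short geodesics. Agol [1] and Agol, Storm, Thurston and Dunfield [2] gave bounds that depend on the radius $R$ of an embedded tube about the geodesic. Viaggi [15] recently proved a bound $cL/R$ for $R<1$. None of these results implies Bridgeman's theorem. Agol [1] also gave numerical evidence that the bound $\pi L$ fails in general.

### What is new

The proof below compares $P$ and $P'$ directly and uses none of the four parts above. The same computation gives both bounds and shows that they are strict. We do not revisit the other results of [5], namely the combinatorial upper bound and the absence of a lower bound in terms of length.

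The ingredients are classical. Concavity in angle variables underlies the variational methods of Colin de Verdière [6], Brägger [4], Rivin [12] and Bobenko–Springborn [3]; see also the account of the Casson–Rivin method in [7]. Viewing $P$ from an end of the line through $g$ is a form of Thurston's spinning construction [13]. The only result that the proof quotes is Milnor's formula.

## 2. Volume as a sum over edges

The Lobachevsky function $\Lambda(x)=-\int_0^x\log|2\sin t|\,dt$ satisfies $\Lambda(\pi-x)=-\Lambda(x)$, so $\Lambda(\pi/2)=0$. We work in the upper half-space model.

**Milnor's formula** ([10]; [13, Chapter 7]). *The ideal tetrahedron with vertices $\infty,z_1,z_2,z_3$ has volume $\Lambda(\theta_1)+\Lambda(\theta_2)+\Lambda(\theta_3)$, where the $\theta_k$ are the angles of the Euclidean triangle $z_1z_2z_3$.*

Let $Q$ be a basic polyhedron in any position. Call a face a *wall* if it is vertical. Any other face lies on a hemisphere. Call it a *floor* if $Q$ lies outside that hemisphere, and a *ceiling* if $Q$ lies inside.

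A floor or ceiling $i$ projects vertically onto a convex polygon inscribed in a circle $C_i$ of radius $r_i$. Its vertices divide $C_i$ into arcs, one for each neighbouring face $j$. Let $2\alpha_{ij}$ be the angular measure of that arc. Then
$$\sum_j\alpha_{ij}=\pi. \tag{1}$$
The arc is the part of $C_i$ separated from $Q$ by the plane of $j$. Since the planes of $i$ and $j$ are orthogonal,
$$\alpha_{ij}=\begin{cases}\arctan(r_j/r_i)&\text{if $j$ is a floor,}\\ \pi/2&\text{if $j$ is a wall,}\\ \pi-\arctan(r_j/r_i)&\text{if $j$ is a ceiling.}\end{cases} \tag{2}$$

The region vertically above face $i$ has volume $\sum_j\Lambda(\alpha_{ij})$. For a triangle this is Milnor's formula together with the inscribed angle theorem. In general, cut the face into triangles; each diagonal contributes $\Lambda(x)+\Lambda(\pi-x)=0$.

Going upward, a generic vertical line that meets $Q$ enters through a floor, and either leaves through a ceiling or never leaves. Hence
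$$\operatorname{vol}Q=\sum_{\text{floors }i}\ \sum_j\Lambda(\alpha_{ij})\;-\sum_{\text{ceilings }i}\ \sum_j\Lambda(\alpha_{ij}). \tag{3}$$

We shall group these terms by edges, using the function
$$W(x)=\Lambda(x)+\Lambda(\tfrac\pi2-x),\qquad 0\le x\le\tfrac\pi2 .$$
It satisfies $W(0)=0$ and $W'(x)=\log\cot x$, so it is strictly concave.

## 3. Proof of the Theorem

Let $I$ be the set of faces of $P$ other than $A,B,F$. We identify it with the set of faces of $P'$ that do not contain $v$. Let $E$ be the set of edges both of whose faces lie in $I$. It is the same for $P$ and $P'$.

### Step 1. Position the two polyhedra

Place $P'$ with $v=\infty$. Then $A,B,F_1,F_2$ are walls and every face in $I$ is a floor. Write $r_i'$ and $\alpha'_{ij}$ for the radii and angles of $P'$.

Place $P$ with $g$ on the vertical axis over $0$, running upward from $A$ to $B$. Write $r_i$ and $\alpha_{ij}$ for the radii and angles of $P$. The face $F$ is a wall. Since $g$ is perpendicular to $A$ and $B$, their hemispheres are centred at $0$. So $A$ is a floor, $B$ is a ceiling, and
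$$\ell=\log r_B-\log r_A .$$

*Every face in $I$ is also a floor of $P$.* First let $i\in I$ be a neighbour of $B$. The boundary of its plane is orthogonal to $C_B$, so it is either a line through $0$ or a circle with $0$ outside. It is not such a line, because $F$ is the only face whose plane contains $g$. So $g$ lies outside the hemisphere of $i$, and $i$ is a floor.

Points inside the hemisphere of $B$ and outside that of $i$ project to one side of the common chord of $C_B$ and $C_i$. Also, $P$ lies on one side of the wall $F$. This accounts for all the edges of $B$, so the projection of $P$ lies in that of $B$. By convexity, an interior point of any face in $I$ is therefore joined to $B$ by an upward vertical segment in $P$. So that face is not a ceiling. If it were a wall, it would contain the segment and be a neighbour of $B$, which we have just excluded.

### Step 2. Write down the volumes

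For $i\in I$, put $a_i=\arctan(r_i/r_A)$ if $i$ is a neighbour of $A$, and $a_i=0$ otherwise. Define $b_i$ in the same way using $B$. By (2), for neighbours of $A$ and of $B$ respectively,
$$\alpha_{Ai}=a_i,\quad \alpha_{iA}=\tfrac\pi2-a_i;\qquad\quad \alpha_{Bi}=b_i,\quad \alpha_{iB}=\tfrac\pi2+b_i. \tag{4}$$
Since $\alpha_{AF}=\alpha_{BF}=\pi/2$, equation (1) for $A$ and $B$ gives
$$\sum_{i\in I}a_i=\sum_{i\in I}b_i=\frac\pi2. \tag{5}$$

The edges of $P$ contribute to (3) as follows.

- An edge of a wall contributes $0$.
- An edge $ij\in E$ contributes $W(\alpha_{ij})$, because $\alpha_{ij}+\alpha_{ji}=\pi/2$.
- An edge $iA$ contributes $\Lambda(\frac\pi2-a_i)+\Lambda(a_i)=W(a_i)$.
- An edge $iB$ contributes $\Lambda(\frac\pi2+b_i)-\Lambda(b_i)=-W(b_i)$.

In $P'$ only the first two kinds occur. So the increase $\Delta=\operatorname{vol}P'-\operatorname{vol}P$ is
$$\Delta=\sum_{ij\in E}\bigl(W(\alpha'_{ij})-W(\alpha_{ij})\bigr)+\sum_{i\in I}\bigl(W(b_i)-W(a_i)\bigr), \tag{6}$$
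where each edge is counted once.

### Step 3. Apply concavity

For $ij\in E$ put $\delta_{ij}=\alpha'_{ij}-\alpha_{ij}$, so that $\delta_{ji}=-\delta_{ij}$. Fix $i\in I$ and subtract (1) for $P$ from (1) for $P'$. In $P'$, every edge of $i$ outside $E$ lies on a wall and has angle $\pi/2$. By (4), an edge shared with $A$, $B$ or $F$ therefore contributes $a_i$, $-b_i$ or $0$ to the difference. Hence
$$\sum_{j:\ ij\in E}\delta_{ij}=b_i-a_i. \tag{7}$$
It follows that for any real numbers $x_i$,
$$\sum_{ij\in E}\delta_{ij}(x_i-x_j)=\sum_{i\in I}(b_i-a_i)\,x_i. \tag{8}$$

By (2), $W'(\alpha_{ij})=\log r_i-\log r_j$, and likewise for $P'$. Since $W$ lies below its tangent lines at $\alpha'_{ij}$ and at $\alpha_{ij}$,
$$\delta_{ij}(\log r_i'-\log r_j')\;\le\; W(\alpha'_{ij})-W(\alpha_{ij})\;\le\;\delta_{ij}(\log r_i-\log r_j).$$
Both inequalities are strict unless $\delta_{ij}=0$. No circle is orthogonal to both of the concentric circles $C_A$ and $C_B$, so a neighbour $i\in I$ of $B$ has $a_i=0<b_i$. By (7), some $\delta_{ij}$ is therefore nonzero.

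Summing over $E$, and using (6) and (8), we obtain
$$S(r')<\Delta<S(r),\qquad\text{where}\quad S(r)=\sum_{i\in I}\bigl(W(b_i)-W(a_i)+(b_i-a_i)\log r_i\bigr)$$
and $S(r')$ is the same sum with $r_i'$ in place of $r_i$ and with $a_i,b_i$ unchanged.

Now $r_i=r_A\tan a_i$ when $a_i\ne0$, and $r_i=r_B\tan b_i$ when $b_i\neq0$. Put $h(x)=W(x)+x\log\tan x$, with $h(0)=0$. By (5), the terms in $\log r_A$ and $\log r_B$ in $S(r)$ add up to $\frac\pi2(\log r_B-\log r_A)=\frac\pi2\ell$. Thus
$$S(r')\;<\;\Delta\;<\;\frac\pi2\,\ell+\sum_{i\in I}\bigl(h(b_i)-h(a_i)\bigr). \tag{9}$$

### Step 4. Turn $P$ upside down

The numbers $a_i$ and $b_i$ do not depend on which end of $g$ is on top. Indeed, $2a_i$ is the angle between the two half-planes that are bounded by the line through $g$ and pass through the two ends of the edge $iA$. The same description holds for $2b_i$ and the edge $iB$.

Repeat the argument with $g$ running upward from $B$ to $A$, leaving $P'$ where it is. This exchanges the roles of $a_i$ and $b_i$, and does not change $\Delta$, $\ell$ or the $r_i'$. So (9) becomes
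$$-S(r')\;<\;\Delta\;<\;\frac\pi2\,\ell-\sum_{i\in I}\bigl(h(b_i)-h(a_i)\bigr). \tag{10}$$
Averaging (9) and (10) gives $0<\Delta<\frac\pi2\ell$. $\qquad\blacksquare$

## 4. An example

This section is only a check on the formulas. Let $P$ be the square antiprism with vertices $\pm1,\ \pm\rho,\ \sqrt{-1},\ \rho\sqrt{-1}$ and $\sqrt\rho\,e^{\pi\sqrt{-1}/4},\ \sqrt\rho\,e^{3\pi\sqrt{-1}/4}$, where $\rho=(1+\sqrt2)^2$. Let $e_1$ join $\pm1$ and let $e_2$ join $\pm\rho$, so that $\ell=\log\rho$.

The set $E$ has eight edges. On each of them the two angles are $\pi/8$ and $3\pi/8$ in $P$, and both are $\pi/4$ in $P'$. The nonzero $a_i$ and $b_i$ all equal $\pi/4$. Step 2 gives
$$\operatorname{vol}P=8W(\pi/8)=6.0230\ldots,\qquad \operatorname{vol}P'=8W(\pi/4)=7.3277\ldots,$$
in agreement with the tables in [14]. The increase is about $1.305$, and $\pi\ell/2$ is about $2.769$.
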